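# A short proof that the nonreal root closure is connected exactly at pronic heights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C_h$ denote the closure of the set of nonreal roots of integer polynomials of height at most $h$. Espigulé proved, with computer assistance, that $\mathcal C_h$ is connected and locally connected when $h=q(q-1)$, and has at least five components otherwise. We prove the whole statement without computer certificates. Connectedness rests on a lemma showing that suitably truncated slices of a self-affine set are intervals. Disconnection rests on lexicographic barriers, across which two power series cannot share a conjugate pair of zeros. Six small heights need one explicit series each.

## 1. Introduction

The closure of the nonzero roots of integer polynomials of bounded height is always connected. Is it still connected if only nonreal roots are used? Espigulé [E] discovered that the answer depends on the arithmetic of the height.

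For an integer $h\ge1$, let $\mathcal R_h$ be the set of roots of nonconstant polynomials with integer coefficients in $[-h,h]$, and put
$$\mathcal Z_h=\overline{\mathcal R_h},\qquad \mathcal C_h=\overline{\mathcal R_h\setminus\mathbb R}.$$

**Theorem 1** (Espigulé [E, Theorem 1]). *If $h=q(q-1)$ for an integer $q\ge2$, then $\mathcal C_h$ is connected and locally connected. Otherwise $\mathcal C_h$ has at least five components. For every $h$, the set $\mathcal Z_h\setminus\{0\}$ is connected and locally connected.*

The proof in [E] combines a long supplement of multiscale estimates with eight families of computer certificates. Our purpose is to remove both.

### 1.1. The mechanism

At a pronic height one must show that every $t$ in a certain interval is a double zero of an admissible power series. We first impose $f(t)=0$ and then ask which values $f'(t)$ can take. If the remainders of $f$ avoid their extreme values, these values fill an interval (Lemma 3.2). So if $t$ is not a double zero, the sign of $f'(t)$ is constant on large families of series. A few overlapping families then give a contradiction.

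At other heights we order the series lexicographically. A series with coefficients near $h$ that is negative somewhere acts as a barrier: series on opposite sides of it cannot share nonreal zeros (Lemma 4.2). The series between two barriers therefore supply an open and closed subset of $\mathcal C_h$.

### 1.2. Context

The closest work is [E]. We take from it the reference series $f_0$ and $f_1$, the value–derivative coordinates, the comparison of first departures, and the principle that a coefficient block sharing no zeros with its complement separates globally. The reductions in Section 2 and the final retraction also follow [E], and the prefixes in Section 3.4 are related to its capturing words. Everything used from that paper is proved again here.

Real double zeros were studied by Beaucoup, Borwein, Boyd and Pinner [BBBP] and by Shmerkin and Solomyak [SS]. Our prefix at height one begins a polynomial found in [SS, Section 3]. Solving two linear conditions one after the other is familiar from simultaneous $\beta$-expansions [G, DJK, HS]. The contraction of gaps in Lemma 3.2 resembles the short-hop argument of Calegari, Koch and Walker [CKW].

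### 1.3. Organization of the proofs

| Conclusion | Place | Main tool |
|---|---|---|
| Passage to power series | Section 2 | Jensen's formula |
| Pronic heights | Section 3 | Interval slices |
| Nonpronic heights, with six exceptions | Section 4 | Barriers |
| Heights $1,3,4,7,8,9$ | Section 5 | One greedy expansion each |

## 2. Root closures and double zeros

Put $\tau=(h+1)^{-1/2}$, and let $\rho=1.83928\ldots$ be the real root of $\rho^3=\rho^2+\rho+1$. The family
$$\mathcal F_h=\Bigl\{1+\sum_{j\ge1}a_jz^j:\ a_j\in\mathbb Z,\ |a_j|\le h\Bigr\}$$
is compact for locally uniform convergence in the unit disk. We write $b_j=h-a_j\in[0,2h]$. Let $\Sigma$ be the set of zeros of its members in the open unit disk, and $\mathcal D_h$ the set of their multiple zeros in $(0,1)$.

### 2.1. The full locus

We quote one result, which is also used in [E]. It is [EJS, Propositions 2.2, 2.4, 2.5 and Theorem 2.6] after inversion; its last assertion comes from Nakajima [N].

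> $\Sigma$ contains $\{\tau<|z|<1\}$, its real points are those with $1/(h+1)\le|t|<1$, and it is connected and locally connected.

**Lemma 2.1** (Counting zeros). *If $d+\sum_{j\ge1}a_jz^j$, with $d\ge1$ and $|a_j|\le h$, has $k$ zeros in $|z|\le t<1$, then*
$$(u/t^2)^k\le1+(h/d)^2\,u/(1-u)\qquad(0<u<1).$$
*In particular, a member of $\mathcal F_h$ has at most two zeros in $|z|\le\tau$ if $h\ge4$, and at most two in $|z|\le1/\rho$ if $h=2$.*

*Proof.* Apply Jensen's formula on $|z|=\sqrt u$, then concavity of the logarithm and Parseval's identity. With $d=1$ and $u=2/3$, three zeros force $t^{-6}\le\frac{27}8(1+2h^2)$. This fails in the stated cases. ∎

Say that $f$ has a *pair* at $\lambda$ if $(z-\lambda)(z-\bar\lambda)$ divides $f$. For real $\lambda$ this means a multiple zero. The condition is closed in $(f,\lambda)$.

**Proposition 2.2.** *The set $\mathcal Z_h\setminus\{0\}$ is a locally connected continuum that agrees with $\mathcal C_h$ off $\mathbb R$. The set $\mathcal C_h$ is invariant under $z\mapsto-z$ and $z\mapsto1/z$, and contains $\Sigma\setminus\mathbb R$ and $\{\tau\le|z|\le1/\tau\}$. At each $\lambda\in\mathcal C_h$ with $|\lambda|<\tau$, some member of $\mathcal F_h$ has a pair.*

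*Proof.* The symmetries come from alternating signs and reversing polynomials. Divide a polynomial by a power of $z$ and normalize its sign, so that its constant term is $d\ge1$. Its roots have modulus at least $1/(h+1)$. If $d\ge2$, Lemma 2.1 with $k=2$, $u=1/2$ shows that its nonreal roots satisfy $|z|^{-4}\le4+h^2<\tau^{-4}$.

Thus all nonzero roots in the unit disk lie in the relatively closed set $\Sigma$, and nonreal roots in $|z|<\tau$ have $d=1$. Conversely, truncation and Hurwitz's theorem give $\Sigma\subset\mathcal Z_h$. Hence $\mathcal Z_h\setminus\{0\}=\Sigma\cup\{|z|=1\}\cup\Sigma^{-1}$. The assertions follow from the quoted result and compactness. ∎

### 2.2. Real limits

**Lemma 2.3.** *Every nondegenerate interval in $\mathcal D_h$ lies in $\mathcal C_h$.*

*Proof.* Let $f(t+w)=\gamma w^\nu+\cdots$ with $\nu\ge2$, $\gamma\ne0$, and put $\epsilon=\operatorname{sgn}\gamma$. Unless the coefficients of $f$ are eventually constant, $f+\epsilon z^N\in\mathcal F_h$ for infinitely many $N$. Locally uniformly,
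$$t^{-N}(f+\epsilon z^N)(t+t^{N/\nu}w)\longrightarrow\gamma w^\nu+\epsilon .$$
The limit has a nonreal zero, so $t\in\mathcal C_h$. Eventually constant series account for only countably many $t$, and $\mathcal C_h$ is closed. ∎

## 3. The connected heights

Let $h=q(q-1)$. For $q\ge3$ put $t_*=1/q$, $A=(q-1)^2$ and
$$f_0=\frac{(1-qz)^2}{1-z}=1-(2q-1)z+A\sum_{j\ge2}z^j .$$
For $q=2$ put $t_*=1/\rho$, $G=1-z-z^2-z^3$ and $f_0=G^2/(1-z^3)$. Its coefficients are $1,-2,-1,1$, followed by $1,1,2$ repeated. In both cases $f_0\in\mathcal F_h$ has a double zero at $t_*$, and logarithmic differentiation gives $f_0>0>f_0'$ on $(0,t_*)$.

### 3.1. The endpoint

**Proposition 3.1.** $\mathcal C_h\cap(0,t_*)=\varnothing$.

*Proof.* A point $t$ of this set is a double zero of some $f\in\mathcal F_h$, and $f$ is a limit of members with nonreal zeros tending to $t$. Lemma 2.1 gives $f(t_*)>0$. Write $f=f_0+z^nC$ with $C=\sum c_iz^i$ and $c_0\ne0$. Then $c_i\le b_{n+i}(f_0)$. The double-zero equations and $f(t_*)>0$ give
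$$C(t)<0<C'(t),\qquad C(t_*)>0 .$$
Put $p_n=\sum_{i\ge1}b_{n+i}(f_0)t_*^i$. A negative $c_0$ requires $p_n>1$.

If $q\ge3$, then $b_j(f_0)=q-1$ for $j\ge2$, so $p_n=1$ and $c_0\ge1$. This gives the contradiction
$$C(t)-tC'(t)\ge1-(q-1)t^2/(1-t)^2>0.$$

If $q=2$, then $p_2=2/\rho$ and $p_n\le1$ for $n\ge3$. So $c_0<0$ forces $a_1=a_2=-2$. Every series with this beginning is nonpositive at $1/2$, so by Lemma 2.1 it has no nonreal zero near $t$. Hence $c_0\ge1$. Always $c_1\ge-4$, and if $c_0=1$, then $\rho+c_1+p_{n+1}>0$ gives $c_1\ge-2$. In either case
$$2C(t)-tC'(t)\ge2-2t-t^3/(1-t)^2>0,$$
again a contradiction. ∎

### 3.2. Interval slices

Fix $x=1/t>1$ and put $H=h/(x-1)$. The *state* of a series $f=\sum a_jz^j$ at time $k$ is
$$y_k=-\sum_{j\le k}a_jx^{k-j},\qquad v_k=\sum_{j\le k}(k+1-j)a_jx^{k-j}.$$
It is linear in $f$, and $y_k=xy_{k-1}-a_k$, $v_k=xv_{k-1}-y_k$. Bounded states imply $f(t)=f'(t)=0$. If $a_j=a$ for all $j>k$, then
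$$y_k=\frac a{x-1}-x^kf(t),\qquad v_k=\frac a{(x-1)^2}+x^k\bigl((k+1)f(t)-tf'(t)\bigr).\tag{3.1}$$

Choose $Y$ with $1\le Y\le\min(H,h+1)$, and set
$$\bar y=Y-1,\qquad\bar v=\frac{\bar y}{x-1},\qquad y^\circ=\frac{h-\bar y}x .$$
A *successor* of a real number $y$ is a point $xy-a\in[-Y,Y]$ with $a\in\mathbb Z$, $|a|\le h$. Every point of $[-Y,Y]$ has one. The *slice* $S(y)$ is the compact set of sums $\sum_{j\ge1}t^jy_j$ over all chains of successors $y,y_1,y_2,\dots$.

The largest successor of $y$ equals $xy+h$ or exceeds $\bar y$, and symmetrically for the smallest. So for a nonempty slice,
$$y\ge-y^\circ\ \Rightarrow\ \max S(y)\ge\bar v,\qquad y\le y^\circ\ \Rightarrow\ \min S(y)\le-\bar v.\tag{3.2}$$

**Lemma 3.2** (Slices). *Let $g_1,\dots,g_J\in[-2h,2h]$ be integers. Put $D_0=-1$, $M_0=Y-\frac12$ and*
$$D_j=xD_{j-1}-g_j,\qquad M_j=\max\{\tfrac12,\ xM_{j-1}-h+\tfrac12|g_j|\}.$$
*Suppose that*

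1. *$M_j+\frac12|D_j|\le Y$ for $1\le j\le J$;*
2. *$Y-D_J\le y^\circ$;*
3. *$\sum_{j=1}^JD_jt^j+2\bar vt^J\ge1$.*

*Then every nonempty slice is an interval.*

*Proof.* *Idea.* Neighbouring pieces of a slice overlap, so every gap is a shrunken copy of another gap.

Let $y-1,y\in[-Y,Y]$. We construct chains $u_j$ from $y$ and $u_j+D_j$ from $y-1$, using digits $a$ and $a+g_j$ at step $j$. The mean of these digits runs in unit steps between $\pm(h-\frac12|g_j|)$. We can therefore keep the midpoint of the two chains in $[-M_j,M_j]$, and by (1) both chains stay in $[-Y,Y]$.

By (2), $u_J\le y^\circ$ and $u_J+D_J\ge-y^\circ$. Then (3.2) and (3) give
$$\max S(y-1)-1\ge\min S(y).$$
Also $\min S(y-1)\le\max S(y)$. Indeed, if $l\le u$, the description of the extreme successors shows that the smallest successor of $l$ is at most the largest successor of $u$. Hence the convex hulls of $y-1+S(y-1)$ and $y+S(y)$ meet.

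Any slice is a union of sets $t(y'+S(y'))$ over successors $y'$ spaced by $1$. The supremum $\Gamma$ of the lengths of gaps in slices therefore satisfies $\Gamma\le t\Gamma$. Thus $\Gamma=0$. ∎

The simplest case is $J=1$ and $Y=1+m/(x-1)$, with $m$ an integer. Take $g_1=m-h-1$ and write $D=D_1=h-m+1-x$. Then $xY-h=Y-D$, and the hypotheses hold if
$$0\le D\le2Y-1,\qquad Y-D\le y^\circ,\qquad D+2\bar v\ge x.\tag{3.3}$$

Now assume that Lemma 3.2 applies and that $t\notin\mathcal D_h$. A *prefix* is a truncation of a member of $\mathcal F_h$; it carries its last state $(y,v)$. Its *children* are its one-digit extensions whose new first coordinate lies in $[-Y,Y]$.

If $v\in S(y)$, the prefix extends to a series with bounded states, which is excluded. So a prefix that has a child is either *high*, meaning $v>\max S(y)$, or *low*, meaning $v<\min S(y)$. Since $v=t(y'+v')$ for a child with state $(y',v')$, we obtain three rules:

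- A prefix and all its children have the same type.
- A high prefix with $y\ge-y^\circ$ has $v>\bar v$.
- A low prefix with $y\le y^\circ$ has $v<-\bar v$.

In particular the prefix $1$, with state $(-1,1)$, is high.

### 3.3. Height two

**Proposition 3.3.** *If $\sqrt3\le x<\rho$, then $1/x\in\mathcal D_2$.*

*Proof.* Take $Y=(x^3+2x)/(x^3-1)$ and $(g_j)=(-2,0,-2,2)$. Then
$$D_1=2-x,\quad D_2=xD_1,\quad D_3=xD_2+2,\quad D_4=xD_3-2,\quad H-Y=\frac{D_3}{x^3-1}>0.48 .$$
On our interval $Y$ and the $D_j$ decrease, and $1.8958<Y<2.07$. Values at $\sqrt3$, $1.8$ and $\rho$ give
$$2.54<D_3,D_4<2.86<2Y-1\quad(x\le1.8),\qquad 2.54<D_3,D_4<2.77<2Y-1\quad(x\ge1.8).$$

For $j\le3$ we have $M_j=H-x^j(H-Y)+D_j/2$. Indeed these numbers satisfy the recursion without the maximum, and they exceed $\frac12$ because the last one, $Y-D_3/2$, does. Condition (1) reads $D_j\le(x^j-1)(H-Y)$. This is an equality for $j=3$, and follows from $D_1<0.27$, $D_2<0.47$ otherwise. Also $M_3<0.8$ gives $M_4=\frac12$, so (1) holds for $j=4$.

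Condition (2) holds since $D_4>Y$. As $t>0.5436$ and $\bar v>1.067$, the sum in (3) is
$$8t-4+4t^3-2t^4+2\bar vt^4>0.816+0.186>1 .$$
It remains to find a chain from $-1$ with sum at least $1$, for then the prefix $1$ cannot be high.

If $x\le1.76$, then $\bar y\ge1$. Take $y_1=2-x$, $y_2=xy_1+1$, and then largest successors. The sum is at least $4t-2+t^2/(1-t)>1$.

If $x>1.76$, put $\phi=f_0(t)<0.007$ and $T_k=\sum_{i\ge1}a_{k+i}(f_0)t^i$. For $k\ge1$,
$$0\le T_k\le\frac{2x^2+x+1}{x^3-1}\le Y,$$
and $T_k\ge1$ for $k\ge2$. Follow the states $y_k=T_k-x^k\phi$ of $f_0$ while $x^k\phi\le1$. Afterwards take largest successors, which are at least $Y-1$. Then $T_k-y_k\le\min(1,x^k\phi)\le\sqrt{x^k\phi}$, so
$$\sum_{k\ge1}t^ky_k\ge1+tf_0'(t)-\phi-\frac{\sqrt{t\phi}}{1-\sqrt t}\ge1+tf_0'(t)-3.2\sqrt\phi .$$
Finally $tf_0'(t)\ge2t|G'(t)|\sqrt\phi>3.2\sqrt\phi$. ∎

### 3.4. The heights $q(q-1)$ with $q\ge3$

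Put $B=(q-1)(q-2)$. For $N\ge1$ let
$$f_1=f_0+z^N\frac{1-qz}{1-z}=\frac{(1-qz)(1-qz+z^N)}{1-z}.\tag{3.4}$$
This raises the $N$th digit of $f_0$ by one and replaces all later digits by $B$.

**Proposition 3.4.** *If $\sqrt{h+1}\le x<q$, then $1/x\in\mathcal D_h$.*

*Proof.* *Idea.* The prefixes of $f_1$ are high and their neighbours are low. This confines $x$ to a narrow window. There we pass from one type to the other by subtracting a shift of $(1+z)f_0$.

Suppose $t\notin\mathcal D_h$, put $\delta=q-x\in(0,\frac12)$, and take $m=B$ in (3.3). Then $D=q-1+\delta$ and
$$q-2<\bar y<q-\tfrac32,\qquad\bar v>\frac{q-2}{q-1}\ge\frac12,\qquad-1<Y-D<0,\qquad y^\circ>\frac{(q-1)^2}q .$$
So (3.3) holds.

**Step 1: the scale.** Choose $N\ge1$ with $\alpha=\delta x^{N-1}\in[\frac23t,\frac23)$, and put $\mu=1-2\alpha$. For $k\ge N$ let $P_k$ be the prefix of $f_1$ through degree $k$. By (3.1) its state is $(\bar y+\epsilon_k,\bar v+\zeta_k)$, where
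$$(1-t)x^{2N-k}\epsilon_k=\alpha(1-\alpha),$$
$$(1-t)x^{2N-k}\zeta_k=\mu x^N+(N-1)\alpha^2+\alpha(1-\alpha)\Bigl(N-k+\frac1{x-1}\Bigr).\tag{3.5}$$
Thus $\zeta_k=\epsilon_k+t\zeta_{k+1}$, and $0<\epsilon_k<1$ for $k\le2N$. Write $e=\epsilon_{2N+1}$ and $\xi=\zeta_{2N+1}$. Then
$$e\le\frac{q^2}{4(q-1)}<\frac{(q-1)^2}{q}<\min(Y,y^\circ).$$
Since $Nt^N\le\frac12$, we have $\mu<(1-t)\zeta_N\le\mu+\alpha/2$, and so $-1<\zeta_N\le1$.

The prefix $P_N$ has $v>-\bar v$. It has $y\le y^\circ$, because $2\bar y+\epsilon_{N+1}\le2q-2$. Hence it is high. So are its descendants $P_k$, and $\zeta_k>0$, for $k\le2N$.

For $N\le k\le2N$ let $W_k$ be $P_k$ with its last digit lowered by one. Its state is $(Y+\epsilon_k,\bar v-1+\zeta_k)$. The digit $h$ gives a child with state
$$(Y-D+\epsilon_{k+1},\ \bar v-2+2\delta+\zeta_{k+1}).$$
If $\zeta_k\le1$, then $W_k$ and this child are low, so $\zeta_{k+1}<2-2\bar v<1$. By induction all these $W_k$ are low, and
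$$\xi<2-2\bar v<1 .$$
For $N=1$, the child of $W_1$ has $v=x^2-h+2(x-q)(x-q+1)>0$ and cannot be low. Hence $N\ge2$.

**Step 2: the window.** At $k=2N$, (3.5) reads
$$\mu\bigl(x^N-(N-1)\alpha\bigr)=(1-t)\zeta_{2N}+\alpha(1-\alpha)\frac{x-2}{x-1}.$$
The right side is positive and less than $t(1-t)+2\alpha(1-\alpha)\le\frac34$. Therefore
$$0<\mu<t^N,\qquad\delta<t^{N-1}/2.\tag{3.6}$$

If $(q,N)=(3,2)$, this gives $2.8<x<2.86$. There (3.3) also holds with $m=3$, since then $Y-D<1.48<y^\circ$ and $D+2\bar v>2.87$. For that choice, the prefix $1$ has the low child $1-5z$, with state $(5-x,2x-5)$. This is a contradiction.

We may thus assume either that $q\ge4$, so $\delta<0.15$, or that $q=3$ and $N\ge3$, so $\delta<0.06$ and $\mu<0.04$.

**Step 3: a switch.** Put $E=(1+z)f_0$. The prefix of $f_0$ through degree $N$ is $W_N$. Together with (3.1), this gives
$$y_i(f_0)=Y+\frac{\delta(1-\delta x^{i-1})}{x-1}\quad(i\ge1),\qquad v_{N-1}(f_0)=\bar v+t(\epsilon_N+\zeta_N).$$
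So the state of $E$ at time $N$ is $(2Y+\eta,\ 2\bar v-1+\kappa)$, where
$$\eta=\frac{\delta(2-\alpha-\alpha t)}{x-1}\le\frac{3\delta}{2(x-1)},\qquad\kappa=(1+t)\zeta_N+t\epsilon_N .$$
By (3.5) and (3.6),
$$0<x\kappa<\frac{t^{N-1}}{1-t}\Bigl((1+t)\bigl(1+\tfrac N4\bigr)+\tfrac t4\Bigr)<1,$$
since $t<0.26$ if $N=2$, and $t<0.35$ otherwise. Also $x(1+\eta)=q+\eta'$ with
$$\eta'=\frac{\delta(1-\alpha)(x+1)}{x-1}\le\frac{\delta(x+2)}{2(x-1)}.$$
Braces denote fractional parts.

> **Switch.** Let $P$ be a high prefix through degree $n+N$ with $y=\bar y+r$, where $\eta\le r<1$ and $\{xr\}>\eta'$. Let $P'$ be the truncation of $P-z^nE-z^{n+N}$ at the same degree. If its digits lie in $[-h,h]$, then $P'$ is high.

Indeed $y(P')=-\bar y-(1+\eta-r)$ and $v(P')=v(P)-2\bar v-\kappa$. The prefixes $P,P'$ have children with first coordinates $\bar y+\{xr\}$ and $-\bar y-\{x(1+\eta-r)\}$. The sum of these two fractional parts is congruent to $\eta'$ modulo $1$ and exceeds it, so it equals $1+\eta'$. The second coordinates of the children therefore differ by $2\bar v+x\kappa-1-\eta'<2\bar v$. The first child has $v>\bar v$, so the second is not low.

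**Step 4: parity.** We check that $r=\{e\}$ satisfies the conditions of the switch. We have
$$4e=q+1+\omega,\qquad\omega=\frac{1-x^2\mu^2}{x-1}-\delta\in(0,1).$$
Thus $e>1$ and $4r=\nu+\omega$, where $\nu\in\{0,1,2,3\}$ is the residue of $q+1$ modulo $4$. Note that $\nu\le q-3$.

If $\nu\ge1$, then $r>\frac14>\eta$. If $\nu=0$, then $q=3$ or $q\ge7$. Step 2 then gives $\delta(x+5)+x^2\mu^2<1$, which implies $r>\eta$.

Next,
$$4xr=q\nu+1+\omega',\qquad\omega'=\frac{1-x^3\mu^2}{x-1}-\delta(x+\nu)<1 .$$
The integer $q\nu+1$ is odd. So $\{xr\}>\eta'$ follows from $1+\omega'>4\eta'$, and hence from
$$\delta\bigl(x^2+(\nu+1)x+4-\nu\bigr)+x^3\mu^2<x .$$
For $q=3$ the left side is below $1.1$. For $q\ge4$, (3.6) reduces the inequality to $x(x-\nu-1)\ge6-\nu$, which holds since $3.85\cdot1.85>6$.

**Step 5: the contradiction.** From degree $n>N$ on, the digits of $f_1-z^nE$ are
$$B-1,\ h,\ q,\ -h,\ -h,\ \dots$$
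Let $Q_n$ be its prefix through degree $2N+1$. Apply the switch with $n=N+1$ to the child of $P_{2N}$ with digit $B+\lfloor e\rfloor$. The result is $Q_{N+1}$ with its last digit raised by $\lfloor e\rfloor-1$. Since $y(Q_{N+1})=-Y+e-1-\eta\in[-Y,0]$, the two are children of the same prefix. So $Q_{N+1}$ is high.

If $N=2$, then $Q_3$ is a child of a child of the low prefix $W_3$, a contradiction.

Let $N\ge3$. By (3.1), $e-H<y(Q_{N+2})<y(Q_{N+1})\le0$. By (3.6),
$$4(x-1)(xe-H)=x^3(1-\mu^2)-4h>q(q-2)^2-2 .$$
So $xe-H>0$, and $xe-H>1$ if $q\ge4$. In particular both $Q_{N+1}$ and $Q_{N+2}$ have a child with $y\ge0$.

Now $v_{N-1}(f_0)>\bar v$ and $v_{N-2}(f_0)>t(Y+\bar v)=\bar v+t$. Hence
$$v(Q_{N+2})<\xi-\bar v-t<2-3\bar v-t\le t\bar v .$$
The last inequality uses $\bar v\ge\frac23$ if $q\ge4$, and $\bar v\ge\frac12$, $t\ge\frac13$ if $q=3$. Thus $Q_{N+2}$ is low.

*The case $q\ge4$.* Let $y'$ be the largest successor of $y(Q_{N+1})$ and $y''$ the smallest successor of $y(Q_{N+2})$. We claim $y'-y''\ge q$. If $y'\ge2$, use $y''\le-\bar y\le2-q$. Otherwise $y'$ comes from the digit $-h$, and the digit $q-h$ gives a successor of $y(Q_{N+2})$ in $[1-q,y'-q]$.

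The types of the two children now give
$$v(Q_{N+1})-v(Q_{N+2})>t(q+2\bar v)>1+t.$$
But $\sum v_i(f_0)z^i=(1-z)^{-1}\bigl(1-\delta z/(1-xz)\bigr)^2$ shows that $v_{i-1}(f_0)-v_i(f_0)\le2\delta x^{i-1}$. So the same difference is
$$v_{N-2}(f_0)-v_N(f_0)\le2\alpha(1+t)<1+t,$$
a contradiction.

*The case $q=3$.* Here
$$r=e-1=\frac{(x-2)^2-x^2\mu^2}{4(x-1)}\in(0.11,\tfrac18).$$
The prefix $P_{2N+1}$ has $y=Y+r$ and $v>v(Q_{N+1})>0$. Its child with digit $h$ has $y<\frac38$ and $v>-\frac38$, so it is high. Therefore its child with digit $5$ is high too. That child has $y=\bar y+r'$, where $r'=xr-\delta\in(0.26,\frac38)$.

- If $N=3$, then $x\delta=\alpha t>0.16$, so $0.7<xr'<1$.
- If $N\ge4$, then $x>2.981$, $x^2\mu^2<0.0015$ and $r>0.12125$. So $1.02<xr'<\frac98$, while $\eta'<0.02$.

In both cases the switch applies with $n=N+2$, and the new last digit is $-4$. It produces a high child of the low prefix $Q_{N+2}$, a contradiction. ∎

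## 4. Global components from barriers

### 4.1. From coefficient blocks to components

**Lemma 4.1** (Separation). *Let $\mathcal B\subset\mathcal F_h$ be closed, and let $\Delta$ be a closed disk in $|z|<\tau$. Let $K$ be the set of points of $\mathcal C_h\cap\Delta$ at which a member of $\mathcal B$ has a pair. Suppose that $K$ is nonempty and lies in $\operatorname{int}\Delta\cap\{\operatorname{Re}z>0\}$. Suppose also that no series in $\overline{\mathcal F_h\setminus\mathcal B}$ has a pair at a point of $K$. Then $\mathcal C_h$ has at least five components.*

*Proof.* By Proposition 2.2 and compactness, both $K$ and $(\mathcal C_h\cap\Delta)\setminus K$ are closed. So $K$ is open and closed in $\mathcal C_h$. The four sets $\pm K$, $\pm K^{-1}$ are disjoint and miss the unit circle. ∎

Suppose $f\in\mathcal F_h$ has a pair at $\lambda=1/c$. Put
$$s=2\operatorname{Re}c,\qquad R=|c|^2,\qquad\beta=\frac h{(|c|-1)^2},\qquad\frac{f(z)}{1-sz+Rz^2}=\sum_{j\ge0}V_jz^j .$$
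Dividing $f$ by $1-cz$ replaces $a_j$ by $-\sum_{i\ge1}a_{j+i}\lambda^i$. Dividing again by $1-\bar cz$ gives
$$|V_j|\le\beta,\qquad V_0=1,\qquad a_j=V_j-sV_{j-1}+RV_{j-2}.\tag{4.1}$$
Order $\mathcal F_h$ lexicographically by $(a_1,a_2,\dots)$.

**Lemma 4.2** (Barriers). *Let $h\ge5$, let $\ell\ge1$ be an integer, and let $x>1/\tau$ satisfy*
$$x+\ell/(x-1)\le\ell+1.\tag{4.2}$$
*Let $f_*\in\mathcal F_h$ have $f_*(1/x)<0$ and $b_j(f_*)\le\ell$ for $j\ge2$. Then series $f\le f_*\le g$ have no common pair with $|\lambda|<\tau$ and $s-2\beta>\ell$. For $h=5$ and $\ell=3$, the conclusion holds without (4.2) if $x$ and $c$ are close enough to $3$.*

*Proof.* Suppose they have one. By Lemma 2.1, $f$ and $g$ are nonnegative on $[0,\tau]$, so $f<f_*<g$. Let $k$ be the first degree at which $f$ and $g$ differ, and put
$$m=a_k(g)-a_k(f)\ge1,\qquad m_1=a_k(g)-a_k(f_*)\in[0,m].$$
By (4.1), and since $s>\ell+2\beta\ge\ell+2$,
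$$b_{k+1}(g)-b_{k+1}(f)\ge\lceil ms-2\beta\rceil\ge m(\ell+1).$$

Put $d=b_{k+1}(g)-b_{k+1}(f_*)$. If $m_1=m$, then $b_{k+1}(f)\ge b_{k+1}(f_*)$, so $d\ge m_1(\ell+1)$. If $m_1<m$, then $b_{k+1}(f_*)\le\ell$ gives $d>m_1(\ell+1)$. In particular $m_1=0$ would give $g<f_*$. So $m_1\ge1$, and
$$0<x^{k+1}(g-f_*)(1/x)\le m_1x-d+\ell/(x-1)\tag{4.3}$$
contradicts (4.2).

For $h=5$, (4.3) leaves only $m=m_1=1$, $d=4$ and $a_{k+1}(f)=a_{k+1}(f_*)$. Then (4.1) in degree $k+2$ gives
$$s(s-4)-R+a_{k+2}(g)-a_{k+2}(f)\le2\beta .$$
Here $s(s-4)-R$ is near $3$ and $2\beta$ is near $\frac52$. So $a_{k+2}(g)<a_{k+2}(f)\le a_{k+2}(f_*)$. This improves the right side of (4.3) to $x-4-\frac1x+\frac3{x(x-1)}$, which is negative. ∎

We apply Lemma 4.1 to the lexicographic interval $\mathcal B=[f_-,f_+]$ between two barriers. Three things then need checking: the members of $\mathcal B$ have no pair on $\partial\Delta$; their pairs in $\Delta$ satisfy $s-2\beta>\ell$; and one member $F$ has a nonreal zero in $\Delta$.

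### 4.2. The heights on either side of a pronic number

**Proposition 4.3.** *If $q\ge3$, $(q-1)^2<h\le q^2-3$ and $h\ne q(q-1)$, then $\mathcal C_h$ has at least five components.*

*Proof.* Use $f_0,f_1,A$ from Section 3, and take $\ell=2q-3$ and $f_-=f_0-z^N$.

- If $h<q(q-1)$, take $f_+=f_1$ and $F=f_0+z^{N+1}$.
- If $h>q(q-1)$, take $f_+=f_0-z^{N+1}$ and $F=f_0+z^N\bigl(\frac{(h-A)z}{1-z}-1\bigr)$.

Both $f_\pm$ have $b_j\le\ell$ for $j\ge2$, and both are negative at points arbitrarily near $1/q$. At $x=q$, (4.2) holds strictly if $q\ge4$, and $q=3$ means $h=5$. At $c=q$ we have $s-2\beta>\ell$, because $2h<3(q-1)^2$.

Fix a small disk $\Delta$ about $1/q$. All members of $\mathcal B$ agree with $f_0$ below degree $N$. For large $N$ they therefore have two zeros inside $\Delta$ and none on its boundary. The series $F\in\mathcal B$ is positive on $\Delta\cap\mathbb R$, so its two zeros are nonreal. ∎

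### 4.3. The square-adjacent heights

**Proposition 4.4.** *If $q\ge4$ and $q^2-2\le h\le q^2$, then $\mathcal C_h$ has at least five components.*

*Proof.* Take $\ell=2q-2$ and $x=q+\frac12$, so that (4.2) holds. Put $a=q^2-q$ and $m=h-\ell$. In the table, series are listed by their digits $a_1,a_2,\dots$, and a bar denotes repetition.

| Case | $f_+$ | $f_-$ | $F$ | $u$ |
|---|---|---|---|---|
| (a) $h\ge23$, $h\ne25$ | $-2q,a+1,\overline m$ | $f_+-z^2$ | $-2q,a,\overline h$ | $1/3$ |
| (b) $h=14,15,16,25$ | $-2q,a,a+2,\overline m$ | $f_+-z^3$ | $-2q,a,a+1,\overline h$ | $2/5$ |

In case (a),
$$x^2f_+(1/x)=-\frac14+\frac{h-q^2+5/4}{q-1/2}<0.$$
In case (b), $x^3f_+(1/x)\le-1/56$. So $f_\pm$ are barriers. Take $\Delta=\{|z|\le1/(q+u)\}$. On this disk $\beta<1+u$.

*Location of the pairs.* Let $f\in\mathcal B$ have a pair in $\Delta$. We claim that $V_1=s-2q>2u$. This gives $\operatorname{Re}c>q+u$ and $s-2\beta>\ell$, as required.

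Otherwise $-\beta\le V_1\le2u$, and $R\ge s^2/4$ gives
$$V_2=sV_1-R+a_2\le a_2-q^2+qV_1+\tfrac34V_1^2\le a_2-q^2+2qu+3u^2 .$$
In case (a) with $a_2=a$, this yields $V_2\le-\frac43<-\beta$, which is impossible.

In all remaining cases it yields $V_2\le-0.32$. Moreover $f$ then agrees with $f_+$ through degree two, and $a_3(f)\le a_3(f_+)$. As $f(1/x)\ge0>f_+(1/x)$ and $\ell/(x-1)<2$, we get $a_4\ge m-1$. Hence
$$RV_2=a_4+sV_3-V_4\ge h-2q+1-(2|c|+1)\beta>-5,$$
because $(2|c|+1)\beta$ is below $0.85h$ for $q=4$ and below $0.63h$ for $q\ge5$. Since $R>19$, this is a contradiction.

*A nonreal zero of $F$.* In case (a), the reciprocal zeros of $F$ solve
$$c(c-q)(c-q-1)+h-a=0.$$
As $h-a>(q+1)/4$, this cubic has a single real root, which is negative. The other two roots have real part above $q+\frac12$.

In case (b) they solve
$$c^2(c-q)(c-q-1)+c+h-a-1=0.$$
By Rouché's theorem two roots lie in the unit disk. The squares of the four roots sum to $2q^2+2q+1$, so some root has $|c|^2>q^2+q-\frac12>(q+u)^2$.

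If this root were real, it would lie in $(q,q+1)$ and satisfy $(c-q)(q+1-c)=(c+h-a-1)/c^2$. The right side exceeds $\frac14$ unless $q=4$ and $c>4.8$. In that range it exceeds $0.2$, while the left side is below $0.16$. So the root is nonreal. ∎

## 5. Completing the classification

### 5.1. Six small heights

**Proposition 5.1.** *If $h\in\{1,3,4,7,8,9\}$, then $\mathcal C_h$ has at least five components.*

*Proof.* *Idea.* A greedy expansion with a small last remainder leaves no room to change any of its digits.

For $x=1/t$ in the table, start from $p_0=1+h/(x-1)$ and put $p_k=xp_{k-1}-b_k$, where $b_k=\min(2h,\lfloor xp_{k-1}\rfloor)$. Let
$$F(z)=1+\frac{hz}{1-z}-\sum_{j=1}^nb_jz^j,\qquad\text{so that}\quad F(t)=p_nt^n .$$
The values of $x$ are exact, and the last four columns are rounded.

| $h$ | $x$ | $b_1,\dots,b_n$ | $p_n$ | $10^6F(t)$ | $10^4F'(t)$ | $F''(t)$ |
|---|---|---|---|---|---|---|
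| 1 | 1.496 | 2,2,2,0,1,0,0,1,0,0,1,0,0,0,1,0,0,0,1,0,0,1 | 0.0437 | 6.20 | −4.4 | 27.3 |
| 3 | 2.227 | 6,3,1,1,0,1,1,1,1,1,0,1,0,1 | 0.1075 | 1.46 | 4.9 | 21.8 |
| 4 | 2.5836 | 8,2,2,0,1,1,1,0,2,1,0,1,2,0,1,2 | 0.1793 | 0.0455 | 1.2 | 23.6 |
| 7 | 3.527 | 13,1,0,0,2,0,1 | 0.2160 | 31.8 | 10.5 | 35.1 |
| 8 | 3.527 | 14,2,1,1,3,1,2,2 | 0.1576 | 6.58 | 4.2 | 35.1 |
| 9 | 3.537 | 15,3,2,3,1,1,0,3 | 0.1824 | 7.45 | −1.0 | 35.8 |

Let $\mathcal B$ consist of the series that agree with $F$ through degree $n$. Let $\Delta$ have centre $t$ and radius $\varrho$, where $\varrho=0.001$ for $h=1$ and $\varrho=0.002$ otherwise.

*Location of the pairs.* In every row,
$$2h\sum_{j>n}j(j-1)t^{j-2}<0.8,\qquad\frac{6h\varrho}{(1-t-\varrho)^4}<0.6.$$
So $\operatorname{Re}f''>20$ on $\Delta$ for all $f\in\mathcal B$. The table also gives
$$F(t)+\varrho|F'(t)|<10\varrho^2,\qquad F'(t)^2<40F(t).$$
By Taylor's formula and Rouché's theorem, $F$ has two zeros in $\Delta$ and is positive on $\Delta\cap\mathbb R$. Thus $K\ne\varnothing$.

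If $f\in\mathcal B$ has a pair at $\lambda\in\Delta$, its second divided difference at $t,\lambda,\bar\lambda$ is a real average of $f''/2$. Therefore
$$10|t-\lambda|^2\le f(t)\le F(t)<10\varrho^2,$$
and $K\subset\operatorname{int}\Delta$.

*No shared pair.* Suppose $g\notin\mathcal B$ also has a pair at $\lambda$. Write $g-f=z^kC$ with $k\le n$ and $d=C(0)\ne0$. Put
$$w_j=\sum_{i\ge1}b_{j+i}(f)t^i,\qquad m_j=\sum_{i\ge1}(i-1)b_{j+i}(f)t^i,$$
and define $w_j',m_j'$ likewise for $g$. For $j\le n$ we have $p_j-x^jF(t)\le w_j\le p_j$. For both series, and every $J\ge0$,
$$m_{j-1}=t(w_j+m_j),\qquad 0\le m_j\le Jw_j+\frac{2ht^{J+2}}{(1-t)^2}.\tag{5.1}$$

On $\Delta$ we have $|C''|\le M=4h(1-t-\varrho)^{-3}$. Since $C$ has a pair at $\lambda$, it follows that $|C(t)|\le M\varrho^2/2$ and $|C'(t)|\le M\varrho$. In every row this gives
$$|w_k'-w_k-d|=|C(t)|<0.0002,\qquad|m_k'-m_k+d|=|C(t)-tC'(t)|<0.08.\tag{5.2}$$

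*Let $h\ge3$.* Here $p_j<1$ for $j\ge2$, and $p_1<1.1$ unless $b_1=2h$. With $J=3$, the last term of (5.1) is below $0.37$.

If $d<0$, then $b_k<2h$, so $w_k'<0.11$ and $m_k'<0.7$. This contradicts (5.2). If $d>0$, then (5.2) requires $m_k>0.92$. But (5.1) and the table give $m_n<0.73$. Since $t<0.45$, descending induction gives $m_k<0.9$.

*Let $h=1$.* Now $p_j<0.95$ whenever $b_j<2$, so $d<0$ would give $w_k'<0$. Thus $1\le d\le b_k$. Using (5.1) with $J=12$ at $j=22$, and then descending, we obtain:

| $k$ | 1 | 2 | 3 | 5 | 8 | 11 | 15 | 19 | 22 |
|---|---|---|---|---|---|---|---|---|---|
| $p_k$ | 2.5121 | 1.7581 | 0.6302 | 0.4104 | 0.3739 | 0.2519 | 0.2619 | 0.3117 | 0.0437 |
| $m_k<$ | 2.08 | 1.35 | 1.39 | 1.27 | 1.13 | 1.02 | 1.02 | 0.82 | 0.59 |

By (5.1) and (5.2),
$$0\le\sum_{j\ge1}t^jw'_{k+j}=m_k'<m_k-0.92.\tag{5.3}$$
This excludes $k=19$ and $k=22$. As $w'_{k+1}\ge xw_k'-2$, it also excludes $k\le2$ and $d=2$.

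In the remaining cases (5.3) forces $w'_{k+1}<1$, so $w'_{k+1}=\{xw_k'\}$. For $k=11,15$ this number exceeds $0.8$, contradicting (5.3).

For $k=3,5,8$ it is within $0.001$ of $0.439$, $0.110$, $0.055$ respectively. While $xw_j'<1$, the next digit $b_{j+1}(g)$ vanishes and $w'_{j+1}=xw_j'$. So the first $2$, $6$, $8$ terms of the sum in (5.3) are equal. The sum then exceeds $0.58$, $0.43$, $0.28$, whereas (5.3) bounds it by $0.47$, $0.35$, $0.21$.

Thus Lemma 4.1 applies. ∎

### 5.2. Proof of Theorem 1

The assertion about $\mathcal Z_h\setminus\{0\}$ is in Proposition 2.2. Propositions 4.3, 4.4 and 5.1 cover every nonpronic height.

At a pronic height, Propositions 3.3 and 3.4 give $(t_*,\tau]\subset\mathcal D_h$. With Lemma 2.3 and Propositions 2.2 and 3.1, this yields
$$\mathcal C_h\cap(0,1)=[t_*,1).$$
By symmetry, $\mathcal Z_h\setminus\{0\}$ is the union of $\mathcal C_h$ and four real segments, each meeting $\mathcal C_h$ in one endpoint. Collapsing each segment to that endpoint maps $\mathcal Z_h\setminus\{0\}$ continuously onto $\mathcal C_h$. So $\mathcal C_h$ is a locally connected continuum. ∎

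## Proofs and computation

No step depends on a program or a stored certificate. The longest calculation is the first table of Section 5, whose rows have at most 22 steps and can be reproduced on a pocket calculator. The further theorems of [E], on infinitely many components, are not treated here.
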